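# Riesz transforms on tamed Dirichlet spaces: a short variational proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esaki, Xu and Kuwae proved that the Riesz transform is bounded on $L^p$ on Dirichlet spaces with a measure-valued lower Ricci bound. We give a short proof that involves only scalar functions. One convex minimization lemma is applied twice: to the $L^1$ norm for $p<2$, and to a gradient constraint for $p>2$. No differential forms, square functions, maximal functions or stochastic integrals are needed. The proof also removes the additional hypotheses on the curvature measure made in the original theorem.

## 1. The result and previous work

### Setting

We use the setting of [EXK]. Let $M$ be a Lusin space with a $\sigma$-finite Borel measure $m$ of full support. Let $(\mathcal E,\mathcal F)$ be a quasi-regular, strongly local, symmetric Dirichlet form on the real space $L^2=L^2(M,m)$, with carré du champ $\Gamma$, so that $\mathcal E(v,z)=\int\Gamma(v,z)\,dm$. Write $\Delta$ for its generator, $P_t=e^{t\Delta}$ for its semigroup and $X$ for its diffusion. We abbreviate $|\nabla v|=\Gamma(v)^{1/2}$ and set
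$$R_\alpha f=|\nabla(\alpha-\Delta)^{-1/2}f|,\qquad f\in L^2,\quad\alpha>0 .$$

Let $\kappa$ be a signed smooth measure with $\kappa^+$ in the Dynkin class and $2\kappa^-$ in the extended Kato class. The latter means that
$$\lim_{t\downarrow0}\big\|\mathbb E_\cdot[2B_t]\big\|_\infty<1,$$
where $B$ is the positive continuous additive functional of $\kappa^-$, constant after the lifetime of $X$. The smaller Kato class is defined by requiring this limit to be $0$.

The space is *tamed* if it satisfies $\mathsf{BE}_2(\kappa,N)$ for such a $\kappa$ and some $N\in[1,\infty]$. This condition is the weak form of
$$\tfrac12\Delta\Gamma(v)-\Gamma(v,\Delta v)\ge\kappa\,\Gamma(v)+\tfrac1N(\Delta v)^2,$$
and it is the standing Assumption 1 of [EXK]. We use it only through the gradient estimate (3) below.

By Khasminskii's lemma there are $C_0\ge1$ and $a\ge0$ such that
$$\big\|\mathbb E_\cdot[e^{2B_t}]\big\|_\infty\le C_0e^{2at},\qquad t\ge0. \tag{1}$$
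Explicitly, if $\theta=\|\mathbb E_\cdot[2B_{t_0}]\|_\infty<1$, one can take $C_0=e^{2at_0}=(1-\theta)^{-1}$.

**Theorem.** *Let $(M,\mathcal E,m)$ be tamed, and let $\alpha>0$ and $1<p<\infty$. For all $f\in L^2\cap L^p$,*
$$\|R_\alpha f\|_p\le
\begin{cases}
C_p\,\|f\|_p, & 1<p\le2,\\[3pt]
p\,\sqrt{2C_0\max\{1,2a/\alpha\}}\;\|f\|_p, & 2<p<\infty,
\end{cases}$$
*where $C_p$ depends only on $p$. Moreover, $R_\alpha$ has a unique continuous extension to $L^p$, with the same bound.*

This contains the main theorem of [EXK, Theorem 1.2]. That theorem assumes in addition that $\kappa^-$ is in the Kato class when $p>2$, and is a constant multiple of $m$ when $p<2$. It also assumes $\alpha>C_\kappa$, where $C_\kappa$ is a Feynman–Kac growth rate, and it asserts a bound depending only on $\kappa$, $p$ and $C_\kappa$.

Our bound has this dependence. The constant $C_\kappa$ constructed in [EXK, §2] is positive unless $\kappa^-=0$. If it is positive, then $a/\alpha\le a/C_\kappa$. If $\kappa^-=0$, then $a=0$. Remark 1 covers every other admissible choice of $C_\kappa$.

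### Previous proofs

- The proof in [EXK] follows Bakry's Littlewood–Paley method [Ba]. It uses Braun's second-order calculus [Bra], domination of the Hodge heat flow, and a square-function theorem for functions [EKX]. It then proves square-function estimates for $1$-forms by stochastic calculus.
- Carbonaro, Tamanini and Trevisan [CTT] treat $\mathrm{RCD}(K,\infty)$ spaces, with constant $16\max\{p,p/(p-1)\}$. They use a Bellman function, the Hodge heat flow and the measure-valued Bochner formula.
- For $p\le2$, the best result is due to R. Chen, Jiang, B. Li and H.-Q. Li [CJLL], who build on the obstacle method of Ouyang, Spector and Stockdale [OSS]. They prove weak type $(1,1)$ with constant $2$, including on Dirichlet spaces, with no curvature assumption.
- For $p>2$, P. Chen, Duong, J. Li and Yan [CDLY] give a proof without the Hodge heat flow, on complete manifolds satisfying $|\nabla P_tv|^2\le CP_t|\nabla v|^2$. It combines the semigroup maximal theorem, two square-function theorems, a Rellich identity and a dyadic stopping argument.

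### What is new

The main contribution is the proof for $p>2$. With $A=(\alpha-\Delta)^{1/2}$, we decompose $f=Aw+g$ at each level $\lambda>0$ in two parallel ways:

| Range | Bound | Vanishing property |
|---|---|---|
| $p<2$ | $\lvert g\rvert\le\lambda$ | $w=0$ where the bound is strict |
| $p>2$ | $\lvert\nabla w\rvert\le\lambda h$ | $g=0$ where the bound is strict |

Here $h$ is a bounded weight that absorbs the negative curvature. In both cases the $L^p$ estimate then follows from the trivial $L^2$ estimate.

The first row, and the result it gives, are due to [OSS, CJLL]. We include a shorter proof, without penalization, a comparison principle or an $L^1$ estimate for $g$. To my knowledge, the use of the second row for Riesz transforms is new. It replaces all the tools listed above for $p>2$. We do not claim to recover the theorem of [CDLY] under its own hypothesis.

## 2. Standard facts

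Pointwise statements hold $m$-a.e., and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2$. Besides (1), basic Hilbert space theory and Marcinkiewicz interpolation, we use three facts.

**First-order calculus** [BH, Chapter I]. The map $v\mapsto|\nabla v|$ is a pointwise seminorm. The form $\Gamma$ satisfies the Leibniz rule on the algebra $\mathcal F\cap L^\infty$. For $v\in\mathcal F$, we have $|\nabla v|=0$ on $\{v=0\}$.

**The Feynman–Kac formula** [AM, SV]. The operators
$$Q_tv(x)=\mathbb E_x[e^{2B_t}v(X_t)]$$
form the symmetric semigroup of the closed form $\mathcal E(v,z)-2\int vz\,d\kappa^-$ with domain $\mathcal F$. Quasi-continuous versions are used in the integral. Clearly $Q_tv\ge P_tv$ for $v\ge0$.

**The Bakry–Émery gradient estimate** [ERST, Theorem 3.6]. In our normalization, $\mathsf{BE}_2(\kappa,\infty)$ is equivalent to
$$\Gamma(P_tv)\le P_t^{2\kappa}\Gamma(v),\qquad v\in\mathcal F, \tag{2}$$
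where $P_t^{2\kappa}$ is the Feynman–Kac semigroup of $\Delta-2\kappa$. Discarding $\kappa^+$ gives
$$\Gamma(P_tv)\le Q_t\Gamma(v),\qquad v\in\mathcal F. \tag{3}$$

From now on fix $\alpha>0$ and write
$$A=(\alpha-\Delta)^{1/2},\qquad T_t=e^{-tA^2}=e^{-\alpha t}P_t,\qquad R=R_\alpha .$$
Then $D(A)=\mathcal F$ and $\|Av\|_2^2=\mathcal E(v,v)+\alpha\|v\|_2^2$. We give $\mathcal F$ the norm $\|Av\|_2$. It follows that
$$\|Rf\|_2\le\|f\|_2,\qquad |Rf_1-Rf_2|\le R(f_1-f_2). \tag{4}$$

## 3. A decomposition lemma

The following lemma is a form of the regularity principle of Brezis and Stampacchia [BS]; see also [Bre, Chapter IV].

**Lemma 1.** *Let $\Phi:L^2\to[0,\infty]$ be convex and lower semicontinuous, with $\Phi(0)=0$ and $\Phi(T_tz)\le\Phi(z)$ for all $z\in L^2$ and $t>0$. Then every $f\in L^2$ can be written as $f=Aw+g$, where $w\in\mathcal F$, $\Phi(w)<\infty$, and*
$$\langle g,z-w\rangle\le\Phi(z)-\Phi(w)\quad\text{for all }z\in L^2, \tag{5}$$
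$$\|g\|_2^2\le\langle f,g\rangle . \tag{6}$$

*Proof.* Since $A\ge\sqrt\alpha$, the space $V=D(A^{1/2})$ is a Hilbert space for $[v,z]=\langle A^{1/2}v,A^{1/2}z\rangle$, continuously embedded in $L^2$. The functional
$$z\longmapsto\tfrac12[z,z]-\langle f,z\rangle+\Phi(z)$$
is proper, convex, lower semicontinuous and coercive on $V$. It therefore has a minimizer $w$. Comparing $w$ with $w+s(z-w)$ and letting $s\downarrow0$ gives
$$\langle f,z-w\rangle-[w,z-w]\le\Phi(z)-\Phi(w),\qquad z\in V. \tag{7}$$
The choice $z=T_tw$ yields
$$[w,(1-T_t)w]\le\langle f,(1-T_t)w\rangle. \tag{8}$$

Put
$$A_\varepsilon=\frac1{2\sqrt\pi}\int_\varepsilon^\infty(1-T_t)\,t^{-3/2}\,dt .$$
Then $A_\varepsilon=b_\varepsilon(A)$, where each $b_\varepsilon$ is bounded and $0\le b_\varepsilon(\xi)\uparrow\xi$ as $\varepsilon\downarrow0$. Integrating (8), we get
$$\|A_\varepsilon w\|_2^2\le[w,A_\varepsilon w]\le\langle f,A_\varepsilon w\rangle .$$
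Hence $\|A_\varepsilon w\|_2\le\|f\|_2$, and $w\in D(A)$ by monotone convergence. In the limit, $\|Aw\|_2^2\le\langle f,Aw\rangle$. With $g=f-Aw$, this is (6).

Now (7) is (5) for $z\in V$. For general $z\in L^2$, apply it to $T_tz$, use $\Phi(T_tz)\le\Phi(z)$, and let $t\downarrow0$. ∎

## 4. The case $1<p\le2$

Let $f\in L^1\cap L^2$ and $\lambda>0$. The functional $\Phi(z)=\lambda\|z\|_1$ is lower semicontinuous on $L^2$ by Fatou's lemma, and $T_t$ does not increase it. So Lemma 1 applies.

By (5), $\langle g,\psi\rangle\le\lambda\|\psi\|_1$ for all $\psi\in L^1\cap L^2$. Hence $|g|\le\lambda$. Taking $z=0$ in (5) gives $\lambda\|w\|_1\le\langle g,w\rangle$, so $w=0$ on $\{|g|<\lambda\}$.

On that set $|\nabla w|=0$, and therefore $Rf=Rg$, because $A^{-1}f=w+A^{-1}g$. Chebyshev's inequality, (4) and (6) now give
$$\lambda^2\,m\{Rf>\lambda\}\le\|g\|_2^2+\|Rg\|_2^2\le2\langle f,g\rangle\le2\lambda\|f\|_1 .$$
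Thus the sublinear operator $R$ has weak type $(1,1)$ with constant $2$. Marcinkiewicz interpolation with (4) proves the estimate of the Theorem for $1<p\le2$.

## 5. The case $p>2$

We use two properties of the semigroup, both verified in Section 6.

**(A)** There is $L>0$ such that, for $\phi\in L^2\cap L^\infty$ and $0<t\le1$,
$$|\nabla P_t\phi|\le Lt^{-1/2}\|\phi\|_\infty .$$

**(B)** There are constants $c,H>0$ and a measurable function $h$ with $1\le h\le H$ such that, for $v\in\mathcal F$, measurable $\rho\ge0$ and $0<t\le1$,
$$|\nabla v|\le h-\rho\quad\Longrightarrow\quad|\nabla T_tv|\le h-cP_t\rho .$$

**Proposition 2.** *If* (A) *and* (B) *hold and $2<p<\infty$, then $\|Rf\|_p\le pH^{1-2/p}\|f\|_p$ for all $f\in L^2\cap L^p$.*

*Proof.* **Step 1: the decomposition.** Fix $\lambda>0$ and let
$$K=\{v\in\mathcal F:\ |\nabla v|\le\lambda h\}.$$
This set is convex and closed in $\mathcal F$. By (B) with $\rho=0$ and the semigroup law, $T_tK\subset K$ for all $t>0$. Let $\overline K$ be the closure of $K$ in $L^2$. Since $T_t:L^2\to\mathcal F$ is bounded, $T_t\overline K\subset K$.

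Apply Lemma 1 with $\Phi=0$ on $\overline K$ and $\Phi=\infty$ elsewhere. We obtain $f=Aw+g$ with $w\in\mathcal F\cap\overline K$. Since $T_tw\to w$ in $\mathcal F$, in fact $w\in K$. Inequality (5) gives
$$\langle g,z-w\rangle\le0,\qquad z\in K. \tag{9}$$

**Step 2: $g$ vanishes outside $\Omega=\{|\nabla w|=\lambda h\}$.** The idea is that running the heat flow for time $t$ moves $w$ by only $o(\sqrt t)$, but makes room in $K$ for a perturbation of size $\sqrt t$.

Let $\delta>0$, and let $G\subset\{|\nabla w|\le\lambda h-\delta\}$ have finite measure. For $0<t\le1$ put $\phi_t=P_t\mathbf 1_G$, so that $\phi_t\in\mathcal F$ and $0\le\phi_t\le1$. Property (B) applied to $w/\lambda$, and property (A), give
$$|\nabla T_tw|\le\lambda h-c\delta\phi_t,\qquad
|\nabla(\phi_t^2)|=2\phi_t|\nabla\phi_t|\le2Lt^{-1/2}\phi_t .$$
With $\varepsilon=c\delta/(2L)$, both functions $T_tw\pm\varepsilon\sqrt t\,\phi_t^2$ therefore belong to $K$. Inserting them in (9) yields
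$$\varepsilon\,|\langle g,\phi_t^2\rangle|\le\|g\|_2\,\frac{\|w-T_tw\|_2}{\sqrt t}.$$

The right side tends to $0$ as $t\downarrow0$. This follows from the spectral theorem and dominated convergence, since $w\in D(A)$ and
$$t^{-1}(1-e^{-t\xi^2})^2\le\min\{\xi^2,t\xi^4\}.$$
Also $\phi_t^2\to\mathbf 1_G$ in $L^2$. Hence $\int_Gg\,dm=0$. As $G$ and $\delta$ were arbitrary, $g=0$ outside $\Omega$.

Now (6) gives $\|g\|_2^2\le\|f\mathbf 1_\Omega\|_2\|g\|_2$. By (4),
$$\int(Rg)^2\,dm\le\int_\Omega f^2\,dm. \tag{10}$$

**Step 3: eliminating $w$ and $g$.** Put $Y=Rf$, $S=Y+|f|$ and $r=\lambda h$. We claim that
$$\mathbf 1_{\{r<S\}}\big((Y-r)^2-f^2\big)\le(Rg)^2-f^2\mathbf 1_\Omega . \tag{11}$$
Since $A^{-1}g=A^{-1}f-w$, we have $Rg\ge\big|Y-|\nabla w|\big|$. There are three cases.

- On $\Omega$, the right side of (11) is at least $(Y-r)^2-f^2$. This quantity is nonnegative where $r\ge S$, so (11) holds.
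- Outside $\Omega$, where $Y\ge r$, the right side is at least $(Y-r)^2$, because $|\nabla w|\le r$.
- Outside $\Omega$, where $Y<r$, the left side is nonpositive, because $r<S$ implies $0<r-Y<|f|$. The right side is nonnegative.

The left side of (11) is bounded in absolute value by $S^2\mathbf 1_{\{r<S\}}$. By (10) and (11),
$$\int_{\{\lambda h<S\}}\big((Y-\lambda h)^2-f^2\big)\,dm\le0\qquad\text{for every }\lambda>0. \tag{12}$$

**Step 4: integration in $\lambda$.** Suppose first that $Y\in L^p$. Multiply (12) by $\lambda^{p-3}$ and integrate over $\lambda>0$. Fubini's theorem applies because $p>2$, $h\ge1$ and $S\in L^p$. At each point substitute $r=\lambda h$ and use
$$\begin{aligned}
\int_0^S\big((Y-r)^2-f^2\big)r^{p-3}\,dr
&=S^{p-1}\left(\frac{Y-|f|}{p-2}-\frac{2Y}{p-1}+\frac{Y+|f|}{p}\right)\\
&=\frac{2S^{p-1}(S-p|f|)}{p(p-1)(p-2)} .
\end{aligned}$$
With $d\mu=h^{2-p}dm$, the result is
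$$\int S^p\,d\mu\le p\int S^{p-1}|f|\,d\mu. \tag{13}$$
Hölder's inequality gives $\|S\|_{L^p(\mu)}\le p\|f\|_{L^p(\mu)}$. Since $Y\le S$ and $H^{2-p}\le h^{2-p}\le1$, the stated estimate follows.

For general $f\in L^2\cap L^p$, put $f_n=P_{1/n}\big((-n)\vee f\wedge n\big)$. The operator $A^{-1}=\pi^{-1/2}\int_0^\infty t^{-1/2}T_t\,dt$ preserves $L^2\cap L^\infty$ and commutes with $P_{1/n}$. So (A) shows that $Rf_n\in L^2\cap L^\infty\subset L^p$, and the estimate holds for $f_n$. Moreover $\|f_n\|_p\le\|f\|_p$, and $Rf_n\to Rf$ in $L^2$ by (4). Fatou's lemma along a subsequence finishes the proof. ∎

The integrand in (12), and the device of integrating it in $\lambda$, come from Burkholder's method for martingale inequalities; see [Bu] and the integration method in [Os]. No result about martingales is used here.

## 6. Completion of the proof

Curvature enters only in this section.

**Property (A).** This is the usual reverse Poincaré argument, as in [ERST]. Let $\phi\in L^2\cap L^\infty$ and $0\le\psi\in L^1\cap L^\infty$. Put $\psi_s=Q_s\psi$ and $v_s=P_{t-s}\phi$. These curves are uniformly bounded and $L^2$-continuous on $[0,t]$. On $(0,t)$ they are $C^1$ in $L^2$ and take values in $\mathcal F$.

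By the Leibniz rule, the symmetry of $Q_s$ and (3),
$$\begin{aligned}
\frac d{ds}\int\psi_sv_s^2\,dm
&=-\mathcal E(\psi_s,v_s^2)+2\int\psi_sv_s^2\,d\kappa^-+2\mathcal E(\psi_sv_s,v_s)\\
&\ge2\int\psi_s\Gamma(v_s)\,dm\ \ge\ 2\int\psi\,\Gamma(P_t\phi)\,dm .
\end{aligned}$$
Integrate over $(0,t)$. Since $\psi$ is arbitrary, (1) gives
$$2t\,\Gamma(P_t\phi)\le Q_t(\phi^2)\le C_0e^{2at}\|\phi\|_\infty^2 .$$
This proves (A).

**Property (B) for $\alpha\ge2a$.** Define $h\ge0$ by
$$h(x)^2=2\alpha\int_0^\infty e^{-2\alpha s}\,\mathbb E_x[e^{2B_s}]\,ds .$$
Thus $h^2$ is the classical Feynman–Kac gauge function. A function of this kind is also used to absorb negative Ricci curvature in [CMT].

By (1), $1\le h^2\le C_0\alpha/(\alpha-a)\le2C_0$, so we can take $H=\sqrt{2C_0}$. The Markov property gives
$$e^{-2\alpha t}Q_t(h^2)(x)\le2\alpha\int_t^\infty e^{-2\alpha s}\,\mathbb E_x[e^{2B_s}]\,ds\le h(x)^2. \tag{14}$$

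Suppose $|\nabla v|\le h-\rho$ with $\rho\ge0$. Then $\Gamma(v)\le h(h-\rho)\le h^2-\rho$. By (3), (14) and $Q_t\rho\ge P_t\rho$,
$$\Gamma(T_tv)\le e^{-2\alpha t}Q_t(h^2-\rho)\le h^2-e^{-2\alpha t}P_t\rho .$$
Since $\sqrt{h^2-b}\le h-b/(2h)$ for $0\le b\le h^2$, property (B) holds with $c=e^{-2\alpha}/(2H)$. Proposition 2 now gives the estimate of the Theorem for $p>2$ and $\alpha\ge2a$.

**Smaller $\alpha$.** If $0<\alpha<\beta$, then $R_\alpha f=R_\beta(Jf)$, where
$$J=\big(1-(\beta-\alpha)(\beta-\Delta)^{-1}\big)^{-1/2}.$$
The power series of $(1-x)^{-1/2}$ has positive coefficients, and $\|(\beta-\Delta)^{-1}\|_{p\to p}\le1/\beta$. Hence
$$\|J\|_{p\to p}\le\Big(1-\frac{\beta-\alpha}{\beta}\Big)^{-1/2}=\sqrt{\beta/\alpha}. \tag{15}$$
Taking $\beta=2a$ gives the estimate for $\alpha<2a$.

**Extension to $L^p$.** By (4) and the estimates just proved, $R_\alpha$ is Lipschitz for the $L^p$ norm on the dense subspace $L^2\cap L^p$. It therefore has a unique continuous extension to $L^p$, with the same bound. The Theorem is proved. ∎

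## 7. Remarks on the constants

**Remark 1.** Let $C\ge1$ and $C_\kappa\ge0$ be any constants with $\|\mathbb E_\cdot[e^{B_t}]\|_\infty\le Ce^{C_\kappa t}$ for all $t\ge0$, as in [EXK, (2.1)]. Tamed spaces also satisfy the stronger estimate
$$|\nabla P_tv|\le\mathbb E_\cdot\big[e^{B_t}|\nabla v|(X_t)\big]$$
by [ERST, Theorems 3.4 and 6.10]. We did not need this above.

For $\alpha>0$ with $\alpha\ge2C_\kappa$, take $h=\alpha\int_0^\infty e^{-\alpha s}\,\mathbb E_\cdot[e^{B_s}]\,ds$. As in (14), we have $e^{-\alpha t}\,\mathbb E_\cdot[e^{B_t}h(X_t)]\le h$. So (B) holds with $H=2C$ and $c=e^{-\alpha}$. Proposition 2 and (15) then give
$$\|R_\alpha f\|_p\le2\sqrt2\,C\,p\,\|f\|_p\qquad\text{for all }\alpha>C_\kappa,\ p>2 .$$

**Remark 2.** If $\kappa^-\le km$ for a constant $k\ge0$, and $\alpha\ge k$, then $e^{-2\alpha t}Q_t1\le1$. So (B) holds with $h=1$, and
$$\|R_\alpha f\|_p\le p\,\|f\|_p,\qquad p>2 .$$
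This applies to $\mathrm{RCD}(-k,\infty)$ spaces, where the constant obtained in [CTT] is $16p$.
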